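\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title{On the number of codewords of optimal quantizers\\ with an entropy constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantizers $Q$ of a random vector $X$ in $\R^d$ which minimize $\E\|X-Q(X)\|^r$ under an upper bound on the entropy of $Q(X)$. Do they have finitely or infinitely many codewords? \citet{GLCB} answered this question for the minimizers of the penalized criterion, which may exist only at a discrete set of rates.

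We answer it for the constrained problem, at every rate. Let $X$ have a density which is continuous and positive on a connected open set and zero elsewhere. For the squared error, every optimal quantizer is finite if the tails of $X$ are lighter than those of any Gaussian, and every optimal quantizer of positive rate is infinite if $X$ is not sub-Gaussian. The key step is to show that an optimal quantizer violates the nearest neighbor rule unless its codewords are equiprobable. We then prove that a Gaussian source requires infinitely many codewords at every positive rate. Finally, two examples show that both halves of the dichotomy fail for densities with disconnected support.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

This paper deals with the following problem:
\begin{equation}\label{eq:pb}
\begin{minipage}{0.88\textwidth}
find a Borel map $Q:\R^d\to\R^d$ with countable range minimizing
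$$\Delta(Q)=\E\|X-Q(X)\|^r$$
among all such maps for which the entropy $H(Q)$ of $Q(X)$ is at most $R$.
\end{minipage}
\end{equation}
Here $r\ge1$, and $X$ is a random vector with distribution $\mu$. The map $Q$ is called a quantizer, its values are the codewords, and $R$ is the rate. Problem \eqref{eq:pb} is the basic model of quantization followed by lossless coding (see the survey of \citet{GN}). Its high rate asymptotics have been studied from \citet{GP} to \citet{KV}.

An entropy constraint does not bound the number of codewords. It is therefore natural to ask whether an optimal quantizer is a finite object. The usual way to approach \eqref{eq:pb}, following \citet{CLG}, is to minimize instead the penalized criterion
\begin{equation}\label{eq:pen}
\Delta(Q)+\lambda H(Q),\qquad \lambda>0.
\end{equation}
A minimizer of \eqref{eq:pen} solves \eqref{eq:pb} at its own rate, but most rates may be missed in this way. For the uniform distribution on an interval and $r=2$, only the rates $\log n$, with $n$ an integer, are obtained \citep{GL00}.

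\subsection{Description of the results}

We work directly with \eqref{eq:pb}. The tails of $X$ enter through the number
$$\tau=\inf\big\{a>0:\ \E\exp(\|X\|^r/a)<\infty\big\}\in[0,\infty].$$
Suppose, to fix ideas, that $X$ has a density which is continuous and positive on a connected open set and zero elsewhere. We prove the following statements.
\begin{itemize}
\item If $\tau=0$, every optimal quantizer, at every rate, has finitely many codewords.
\item If $\tau=\infty$, every optimal quantizer, at every positive rate, has infinitely many codewords.
\item If $0<\tau<\infty$, the rates at which some optimal quantizer is finite form a set of finite Lebesgue measure. For a Gaussian source and $r=2$, this set is reduced to $\{0\}$.
\end{itemize}
Along the way, we show that for any nonatomic source an optimal quantizer obeys the encoding rule attached to \eqref{eq:pen} for some $\lambda\ge0$, although it need not minimize \eqref{eq:pen}. When $r=2$, its cells form a locally finite convex partition. The main point is to rule out $\lambda=0$, which we do whenever the codewords are not equiprobable.

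\subsection{Comparison with earlier work}

Finiteness for light tails was announced by \citet{CB}. The closest work to ours is the subsequent article of \citet{GLCB}, which concerns minimizers of \eqref{eq:pen} for a wide class of distortion measures. For the squared error, these authors prove that such a minimizer is finite if the tails are lighter than Gaussian, and infinite if they are heavier. To our knowledge, the question has remained open for the other solutions of \eqref{eq:pb}, apart from explicitly solved cases such as the uniform source.

The distinction is a real one. In the penalized problem, a remote cell can be added or removed on its own, and the change in entropy is charged at the given price $\lambda$. In the constrained problem, this change has to be offset elsewhere, at a price which may be zero or infinite. Both possibilities occur in Section~\ref{sec:ex}, where the conclusions of the penalized theory are reversed.

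For problem \eqref{eq:pb}, \citet{GL02} prove existence in dimension one for nonatomic sources. For the squared error they obtain a regular optimal quantizer, with no accumulation of cells, when the density is piecewise monotone and continuous. \citet{GL03} prove that for the squared error and a continuous source in $\R^d$ there is an optimal quantizer with convex cells, possibly infinitely many. Our existence statement is a modest extension of these results, included so that the main theorem is never vacuous. Lagrange conditions for scalar quantizers go back to \citet{Be} and \citet{FM}.

Two arguments below are adapted from \citet{DF}, where they are applied to principal curves of bounded length. The first one releases part of the budget at a cost of higher order and spends it on a small new piece, in order to show that a multiplier is nonzero (their Lemma~3.2, our Lemma~\ref{lem:default}). The second one controls ties by comparing the barycenters of two optimal assignments (their Proposition~3.1, our Proposition~\ref{pro:rule}).

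\subsection{Organization of the paper}

Notation is set in Section~\ref{sec:not}. Section~\ref{sec:main} contains the encoding rule, the main result, Theorem~\ref{th:main}, and their proofs. Gaussian sources are treated in Section~\ref{sec:gauss}, and the two examples are given in Section~\ref{sec:ex}.

\section{Definitions and notation}\label{sec:not}

The norm is Euclidean, $B(x,t)$ is the open ball, and logarithms are natural. We always assume $\E\|X\|^r<\infty$. Let
$$D(R)=\inf\{\Delta(Q):H(Q)\le R\}.$$
A quantizer is \emph{optimal at rate $R$} if $H(Q)\le R$ and $\Delta(Q)=D(R)$.

Quantizers which agree $\mu$-almost everywhere are identified, and only values taken with positive probability count as codewords. We call $Q$ finite or infinite according to the number of its codewords. They are listed as $y_1,y_2,\dots$ in such a way that $p_1\ge p_2\ge\dots>0$, where
$$C_i=Q^{-1}(\{y_i\}),\qquad p_i=\mu(C_i).$$
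We also set $\ell_i=\log(1/p_i)$ and $\rho_i(x)=\|x-y_i\|^r$. We say that $Q$ is \emph{equiprobable} if all the $p_i$ are equal. In this case $Q$ is finite and $e^{H(Q)}$ is an integer.

Let $\Lambda$ be the set of all $\lambda\in[0,\infty)$ such that
\begin{equation}\label{eq:rule}
\rho_i+\lambda\ell_i\le\rho_j+\lambda\ell_j\quad\mu\text{-a.e. on }C_i,\text{ for all }i,j.
\end{equation}
For $\lambda=0$, this is the nearest neighbor rule. When $\ell_i\ne\ell_j$, put $\pi_{ij}=(\rho_j-\rho_i)/(\ell_i-\ell_j)$, and define
$$\lambda_+=\inf_{i,j:\,\ell_j<\ell_i}\ \essinf_{C_i}\pi_{ij},\qquad
\lambda_-=0\vee\sup_{i,j:\,\ell_j>\ell_i}\ \esssup_{C_i}\pi_{ij}.$$
If $Q$ is equiprobable, then $\lambda_-=0$ and $\lambda_+=\infty$. Otherwise $\lambda_+<\infty$.

Two assumptions on the source will appear.
\begin{itemize}
\item[(A)] The measure $\mu$ is nonatomic and is carried by a path-connected Borel set $\Omega$. For every compact $K\subset\Omega$, there are $c,\beta>0$ such that $\mu(B(x,t))\ge ct^\beta$ for $x\in K$ and $0<t\le1$.
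\item[(B)] The measure $\mu$ has a density which vanishes outside a connected open set $\Omega$ and is bounded away from zero on each compact subset of $\Omega$.
\end{itemize}
Assumption (B) implies (A), and (A) implies that the support of $\mu$, which is then the closure of $\Omega$, is connected. Assumption (A) also covers singular sources, such as the uniform distribution on a circle.

The next two remarks describe the modifications of a quantizer used throughout.

\begin{rem}[Moving mass]\label{rem:move}
Suppose that disjoint Borel sets $A_k\subset C_{i_k}$ are reassigned to the codewords $y_{j_k}$. If $p_i'$ are the new probabilities, Gibbs' inequality bounds the new entropy by $\sum_ip_i'\ell_i$. Thus the new quantizer $Q'$ satisfies
\begin{equation}\label{eq:gibbs}
H(Q')\le H(Q)+\sum_k\mu(A_k)(\ell_{j_k}-\ell_{i_k}).
\end{equation}
We say that a move \emph{saves} $\e$ if its term in this sum is $-\e$, and that it \emph{spends} $\e$ if its term is $\e$.

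If $\mu$ is nonatomic, a set of positive measure has subsets of every smaller measure. The definitions of $\lambda_\pm$ then give the following.
\begin{itemize}
\item If $a>\lambda_+$, there are $i,j$ with $\ell_j<\ell_i$ and a set $A\subset C_i$ of positive measure on which $\pi_{ij}<a$. By moving part of $A$ to $y_j$, any small $\e>0$ can be saved, and the distortion increases by less than $a\e$.
\item If $0\le a<\lambda_-$, there are $i,j$ with $\ell_j>\ell_i$ and a set $A\subset C_i$ of positive measure on which $\pi_{ij}>a$. By moving part of $A$ to $y_j$, any small $\e>0$ can be spent, and the distortion decreases by more than $a\e$.
\end{itemize}
\end{rem}

\begin{rem}[Adding a codeword]\label{rem:add}
For $\delta\in[0,1]$, let $\omega(\delta)=\delta(1+\log(1/\delta))$, with $\omega(0)=0$. This function is increasing and dominates the binary entropy. If a quantizer $Q'$ is redefined to be constant on a set $A$, the new output is a function of $(Q'(X),\mathbf 1_A(X))$. Hence the entropy increases by at most $\omega(\mu(A))$.
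\end{rem}

\section{Main results and proofs}\label{sec:main}

\subsection{Encoding rule and shape of the cells}

\begin{pro}\label{pro:rule}
Let $R\ge0$.
\begin{enumerate}
\item There exists an optimal quantizer at rate $R$.
\end{enumerate}
Assume now that $\mu$ is nonatomic, and let $Q$ be any optimal quantizer at rate $R$.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $H(Q)=R$, and $\Lambda=\{\lambda\in\R:\lambda_-\le\lambda\le\lambda_+\}$ is nonempty.
\item If the support of $\mu$ is connected and $Q$ is finite but not equiprobable, then $\lambda_-=\lambda_+$.
\item If $r=2$, then after a modification of $Q$ on a $\mu$-null set, its cells are convex and each bounded set meets only finitely many of them.
\end{enumerate}
\end{pro}

\subsection{Main theorem and comments}

\begin{theo}\label{th:main}
Let $\mu$ be nonatomic. An optimal quantizer is finite if $\tau<\lambda_-$, and infinite if $\tau>\lambda_+$. Moreover:
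\begin{enumerate}
\item[$(i)$] If $\tau=0$ and {\rm(A)} holds, every optimal quantizer, at every rate, is finite.
\item[$(ii)$] If $0<\tau<\infty$ and the support of $\mu$ is connected, then for every $R_0\ge0$, the rates $R\ge R_0$ at which some optimal quantizer is finite form a set of outer Lebesgue measure at most $D(R_0)/\tau$.
\item[$(iii)$] If $\tau=\infty$ and $e^R$ is not an integer, every optimal quantizer at rate $R$ is infinite. Under {\rm(B)}, this holds for every $R>0$.
\end{enumerate}
\end{theo}

\begin{rem}
Under (A), points $(i)$ to $(iii)$ show that the condition $\tau=0$ is necessary and sufficient for all optimal quantizers to be finite. It holds in particular when $X$ is bounded.
\end{rem}

\begin{rem}
For a general source, the theorem does not decide the case $\lambda_-\le\tau\le\lambda_+$, and we do not describe the exceptional set in $(ii)$ any further. For Gaussian sources, it is determined in Section~\ref{sec:gauss}.
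\end{rem}

\subsection{Gain from a new codeword}

The first lemma gives a lower bound on what can be obtained with unused entropy.

\begin{lem}\label{lem:gain}
Let $\mu$ be nonatomic and let $Q$ be optimal at rate $R$. There are $\kappa,\delta_0>0$ with the following property. If a quantizer $Q'$ equals $y_1$ on $C_1$, and $H(Q')+\omega(\delta)\le R$ for some $\delta\in(0,\delta_0]$, then
$$\Delta(Q')\ge\Delta(Q)+\kappa\delta.$$
\end{lem}

\begin{proof}
Since $\mu$ is nonatomic, the support of its restriction to $C_1$ contains a point $z\ne y_1$. On a small ball $B$ centered at $z$, we have $\|x-y_1\|^r-\|x-z\|^r\ge\kappa$ for some $\kappa>0$. Let $\delta_0=\mu(B\cap C_1)$. Redefine $Q'$ to be $z$ on a subset of $B\cap C_1$ of measure $\delta$. The resulting quantizer has entropy at most $R$ by Remark~\ref{rem:add}, and distortion at most $\Delta(Q')-\kappa\delta$. The optimality of $Q$ concludes the proof.
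\end{proof}

\subsection{Proof of Proposition \ref{pro:rule}}

1. Let $(Q_n)$ be a minimizing sequence, with cells $C_i^n$, probabilities $p_i^n$ and codewords $y_i^n$. Finite lists are completed by empty cells. Since $p_i^n\le1/i$, we have
$$\sum_{i>k}p_i^n\le R/\log(k+1).$$
Along a subsequence, each $\mathbf 1_{C_i^n}$ converges weakly-$*$ in $L^\infty(\mu)$ to a function $g_i\ge0$. We have $\sum_ig_i\le1$, and the numbers $p_i=\int g_i\,d\mu$ sum to $1$ by the bound above. At the atoms of $\mu$, each $g_i$ equals $0$ or $1$.

Discard the indices with $p_i=0$. For the others, the inequality
$$p_i^n\|y_i^n\|^r\le2^{r-1}\big(\Delta(Q_n)+\E\|X\|^r\big)$$
allows us to assume that $y_i^n$ converges to a point $y_i$. Then $\|\cdot-y_i^n\|^r$ converges in $L^1(\mu)$ to $\rho_i=\|\cdot-y_i\|^r$. With $d_i=\int\rho_ig_i\,d\mu$, Fatou's lemma yields
$$\sum_id_i\le D(R),\qquad\sum_ip_i\log(1/p_i)\le R.$$

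To replace the $g_i$ by indicators, we use the extreme point argument of \citet{Li}. Consider the sequences $(u_i)$ of nonnegative elements of $L^\infty(\mu)$ such that $\sum_iu_i\le1$, $\int u_i\,d\mu=p_i$, $\int\rho_iu_i\,d\mu=d_i$, and $u_i=g_i$ at the atoms. They automatically satisfy $\sum_iu_i=1$. They form a nonempty convex set, compact for the product of the weak-$*$ topologies, which therefore has an extreme point $(u_i)$.

Suppose that $\{u_i\wedge u_j\ge\eta\}$ has positive measure for some $i\ne j$ and $\eta>0$. This set contains no atom, so it carries a nonzero function $v$ with $|v|\le\eta$ which is orthogonal to $1$, $\rho_i$ and $\rho_j$. Replacing $(u_i,u_j)$ by $(u_i\pm v,u_j\mp v)$ contradicts extremality. Hence the $u_i$ are the indicators of a partition, and the quantizer equal to $y_i$ on $\{u_i=1\}$ is optimal.

\medskip
2. If $H(Q)<R$, Lemma~\ref{lem:gain} with $Q'=Q$ gives a contradiction. So $H(Q)=R$.

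If $\ell_j\le\ell_i$, then $\rho_i\le\rho_j$ a.e.\ on $C_i$. Otherwise, moving $C_i\cap\{\rho_j<\rho_i\}$ to $y_j$ would lower the distortion without raising the entropy. It follows that $\lambda_+\ge0$ and that \eqref{eq:rule} holds whenever $\ell_i=\ell_j$. For $\lambda\ge0$, the remaining inequalities in \eqref{eq:rule} say exactly that $\lambda_-\le\lambda\le\lambda_+$.

Suppose that $\lambda_+<a<\lambda_-$ for some $a$. As $\mu$ is nonatomic, the two sets given by Remark~\ref{rem:move} may be taken disjoint. Saving a small $\e$ on one of them and spending it on the other lowers the distortion, while the entropy stays at most $R$. This is impossible, so $\lambda_-\le\lambda_+$. Since either $\lambda_-=0$ or $\lambda_+<\infty$, the set $\Lambda$ is nonempty.

\medskip
3. Let $S_i$ be the support of the restriction of $\mu$ to $C_i$. These finitely many closed sets have a connected union. Hence there are $i,j$ with $p_i=p_1>p_j$ and a point $x\in S_i\cap S_j$. By continuity, inequality \eqref{eq:rule} holds everywhere on $S_i$, and the reverse inequality holds on $S_j$. Thus every $\lambda\in\Lambda$ equals $\pi_{ij}(x)$.

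\medskip
4. Changing the position of a codeword does not raise the entropy. For $r=2$, every optimal quantizer therefore satisfies
\begin{equation}\label{eq:centroid}
y_i=\E[X\mid X\in C_i].
\end{equation}

We first show that $\|y_n\|\to\infty$ if $Q$ is infinite. Fix $m$, take $n$ large, and let $Q'$ be obtained by moving all of $C_n$ to $y_m$. By \eqref{eq:centroid}, $\Delta(Q')=\Delta(Q)+p_n\|y_n-y_m\|^2$. Since $\ell_n\to\infty$,
$$H(Q')+\omega(p_n/2)\le R-p_n(\ell_n-\ell_m)+\frac{p_n}2(1+\log2+\ell_n)\le R.$$
Lemma~\ref{lem:gain} gives $\|y_n-y_m\|^2\ge\kappa/2$ for all large $n$. As $m$ is arbitrary, $(y_n)$ has no convergent subsequence.

Fix $\lambda\in\Lambda$, and let
\begin{equation}\label{eq:power}
\varphi_i=\rho_i+\lambda\ell_i,\qquad P_i=\{x:\varphi_i(x)\le\varphi_j(x)\text{ for all }j\}.
\end{equation}
The differences $\varphi_i-\varphi_j$ are affine. By the previous step, the closed convex sets $P_i$ form a locally finite covering of $\R^d$. By \eqref{eq:rule}, $C_i\subset P_i$ up to a null set.

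It remains to deal with ties. For $i\ne j$, write $i\to j$ if $\mu(C_i\cap P_j)>0$. Suppose that there is a cycle $i_1\to\dots\to i_k\to i_{k+1}=i_1$, with $i_1,\dots,i_k$ distinct. Choose sets $A_s\subset C_{i_s}\cap P_{i_s}\cap P_{i_{s+1}}$ having the same positive measure $\delta$. Since $\mu$ is nonatomic, we may require $A_1$ and $A_k$ to lie in disjoint balls. Move each $A_s$ to $y_{i_{s+1}}$. The probabilities are unchanged, and the distortion changes by $\delta\lambda\sum_s(\ell_{i_s}-\ell_{i_{s+1}})=0$. The new quantizer is thus optimal. However, the cell of $y_{i_1}$ has exchanged $A_1$ for $A_k$, so its barycenter has moved. This contradicts \eqref{eq:centroid}.

The relation $\to$ is therefore contained in a strict total order $\prec$. Assign each $x$ to the first index $i$, for this order, such that $x\in P_i$. The resulting quantizer agrees with $Q$ almost everywhere. Its $i$-th cell is
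$$\bigcap_{j\prec i}\{\varphi_i<\varphi_j\}\cap\bigcap_{j\succ i}\{\varphi_i\le\varphi_j\},$$
which is convex and contained in $P_i$. \qed

\subsection{Default of the nearest neighbor rule}

An equiprobable optimal quantizer follows the nearest neighbor rule, by Proposition~\ref{pro:rule}. Under (A), no other optimal quantizer does.

\begin{lem}\label{lem:default}
Assume {\rm(A)}. If $Q$ is optimal and not equiprobable, then $\lambda_->0$.
\end{lem}

\begin{proof}
Suppose that $\lambda_-=0$. Then $0\in\Lambda$, so that $\|x-Q(x)\|=\inf_j\|x-y_j\|$ almost everywhere. Let $F$ be the finite set of codewords of probability $p_1$, and let $G\ne\emptyset$ be the set of the other ones. Put
$$\gamma=\min_{y_i\in G}(\ell_i-\ell_1)>0,\qquad g=\dist(\cdot,F)-\dist(\cdot,G).$$
The function $g$ is $2$-Lipschitz. Almost everywhere, $g\le0$ on $\{Q\in F\}$ and $g\ge0$ on $\{Q\in G\}$.

We claim that there are a ball $B$ and $c,\beta>0$ such that, for all small $t>0$,
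\begin{equation}\label{eq:layer}
\mu\big(B\cap\{Q\in G\}\cap\{g\le2t\}\big)\ge ct^\beta.
\end{equation}
This is clear if $\mu(\{Q\in G\}\cap\{g=0\})>0$. Otherwise, $\Omega$ contains a point where $g>0$, as well as a point where $g\le0$. Join them by a path in $\Omega$. For small $t$, the path contains a point $x_t$ with $g(x_t)=t$. On $B(x_t,t/2)$ we have $0<g<2t$, hence $Q\in G$ almost everywhere. Assumption (A), applied to the image of the path, proves \eqref{eq:layer}.

In the set appearing in \eqref{eq:layer}, take a subset of measure $m=ct^\beta$, and move each of its points to a nearest codeword in $F$. Call $Q'$ the new quantizer. Since the $r$-th power is Lipschitz on bounded intervals, there is a constant $C$ independent of $t$ such that
$$\Delta(Q')\le\Delta(Q)+Ctm,\qquad H(Q')\le R-\gamma m.$$
Let $\delta=m\sqrt t$. Then $\omega(\delta)/m=O(\sqrt t\,\log(1/t))$, so that $H(Q')+\omega(\delta)\le R$ for small $t$. The cell $C_1$ has lost no point, and Lemma~\ref{lem:gain} yields $\kappa m\sqrt t\le Ctm$. This is false for $t$ small enough.
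\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection*{Idea of the proof}

A remote cell with codeword $y$ and small probability $p$ uses an entropy of about $p\log(1/p)$ and, compared with a fixed finite set of codewords, removes a distortion of about $p\|y\|^r$. The largest possible ratio of the second quantity to the first is governed by $\tau$. In the penalized problem, this ratio is compared with the given multiplier \citep{GLCB}. Here, a remote cell should be deleted if the ratio is below $\lambda_-$, and created if it is above $\lambda_+$. Lemma~\ref{lem:default} makes the first test effective. The second test is void for equiprobable quantizers, for which we save entropy by a second order variation.

\subsubsection*{Complete proof}

We state three lemmas, deduce the theorem, and then prove the lemmas. In all of them, $\mu$ is nonatomic and $Q$ is optimal at rate $R$.

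\begin{lem}\label{lem:delete}
If $Q$ is infinite, then $\lambda_-\le\tau$.
\end{lem}

For $a>0$, we say that \emph{entropy can be saved at price $a$} if, for all small $\e>0$, there are quantizers $Q_\e$, with values in a bounded set independent of $\e$, such that
$$H(Q_\e)\le R-\e,\qquad\Delta(Q_\e)\le D(R)+a\e.$$

\begin{lem}\label{lem:create}
If entropy can be saved at price $a$, then $\tau\le a$.
\end{lem}

\begin{lem}\label{lem:equi}
Assume {\rm(B)}. If $R>0$ and $Q$ is equiprobable, then entropy can be saved at some finite price.
\end{lem}

If $Q$ is finite, Remark~\ref{rem:move} shows that entropy can be saved at every price $a>\lambda_+$, so that $\tau\le\lambda_+$ by Lemma~\ref{lem:create}. Together with Lemma~\ref{lem:delete}, this proves the first assertion of the theorem.

For $(i)$, an equiprobable quantizer is finite, and any other optimal quantizer has $\lambda_->0=\tau$ by Lemma~\ref{lem:default}.

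For $(ii)$, suppose that $e^R$ is not an integer and that some optimal $Q$ at rate $R$ is finite. Since $H(Q)=R$, it is not equiprobable. By Proposition~\ref{pro:rule}, $\lambda_-=\lambda_+\ge\tau$. For $0<a<\tau$, Remark~\ref{rem:move} gives $D(R+\e)\le D(R)-a\e$ for small $\e$. Hence $D'(R)\le-\tau$ if the derivative exists. The nonincreasing function $D$ is differentiable almost everywhere, and $\int_{R_0}^\infty|D'|\le D(R_0)$. The bound follows.

For $(iii)$, a finite optimal quantizer must have $\lambda_+=\infty$. It is therefore equiprobable, and $e^R$ is an integer. Under (B) and for $R>0$, this is excluded by Lemmas~\ref{lem:create} and~\ref{lem:equi}.

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Let $0<a<\lambda_-$, and let $i,j,A$ be as in the second case of Remark~\ref{rem:move}. Moving $C_n$ to $y_1$ saves $\e_n=p_n(\ell_n-\ell_1)$, which is positive for large $n$ and tends to $0$. For large $n$, we may at the same time spend $\e_n$ on $A$. The optimality of $Q$ then gives
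$$\int_{C_n}\rho_1\,d\mu\ge a\e_n.$$
By Jensen's inequality,
$$\int_{C_n}e^{\rho_1/a}\,d\mu\ge p_ne^{\ell_n-\ell_1}=p_1.$$
Summing over $n$, we get $\E\exp(\|X-y_1\|^r/a)=\infty$. For $0<a'<a$, the function $\|x-y_1\|^r/a-\|x\|^r/a'$ is bounded above, so $\E\exp(\|X\|^r/a')=\infty$. Thus $\tau\ge a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:create}]
Let $M$ bound the values of all the $Q_\e$. For $z\in\mathbb Z^d$, let $\delta_z=\mu(z+[0,1)^d)$, which tends to $0$ as $\|z\|\to\infty$. Take $\|z\|$ large with $\delta_z>0$, set $\e=\omega(\delta_z)$, and redefine $Q_\e$ to be $z$ on the cube $z+[0,1)^d$. By Remark~\ref{rem:add}, the new quantizer has entropy at most $R$, so its distortion is at least $D(R)$. Consequently,
$$\delta_z\Big[(\|z\|-\sqrt d-M)^r-d^{r/2}\Big]\le a\,\omega(\delta_z).$$
This implies $\delta_z\le\exp(-(1-o(1))\|z\|^r/a)$ as $\|z\|\to\infty$. Summing over $z$ gives $\E\exp(\|X\|^r/a')<\infty$ for every $a'>a$.
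\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equi}]
There are $n=e^R\ge2$ codewords. Since $0\in\Lambda$ and $\mu$ has a density, the cells agree almost everywhere with the Voronoi polyhedra $V_1,\dots,V_n$. The connected open set $\Omega$ meets both $V_1$ and its complement, hence it meets $\partial V_1$. It therefore contains a relative interior point $x_0$ of a facet of $V_1$. This facet lies in the bisecting hyperplane of $y_1$ and some $y_j$.

Choose a closed ball $B\subset\Omega$ centered at $x_0$ such that $B\cap V_1$ is a half-ball. For small $t$, the points of this half-ball within distance $t$ of the hyperplane have measure at least $ct$ and satisfy $\rho_j-\rho_1\le Ct$, with $c,C>0$ independent of $t$. Move a subset of measure $m=ct$ to $y_j$. The distortion increases by at most $Cm^2/c$.

The probabilities of $y_1$ and $y_j$ become $1/n-m$ and $1/n+m$. As a function of $m$, the entropy has derivative $0$ at $0$ and second derivative at most $-2n$. So it decreases by at least $m^2$, and entropy can be saved at price $C/c$.
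\end{proof}

\section{An application: Gaussian sources}\label{sec:gauss}

In this section, $r=2$ and $X$ is Gaussian with a nonsingular covariance matrix $\Sigma$. If $\sigma^2$ is the largest eigenvalue of $\Sigma$, then $\tau=2\sigma^2$. We are thus in case $(ii)$ of Theorem~\ref{th:main}, and we show that no positive rate is exceptional.

\begin{theo}\label{th:gauss}
For every $R>0$, every optimal quantizer of $X$ at rate $R$ has infinitely many codewords.
\end{theo}

We may assume that $X$ is centered. Arguing by contradiction, we fix an optimal quantizer $Q$ at rate $R>0$ with $n<\infty$ codewords. Since $H(Q)=R$, we have $n\ge2$. For $\lambda\in\Lambda$, the cells agree almost everywhere with the polyhedra $P_i$ of \eqref{eq:power}. We write $J=\Delta+\lambda H$.

Three lemmas are needed. The first one is a second order optimality condition.

\begin{lem}\label{lem:second}
Suppose that $Q$ is not equiprobable, so that $\Lambda=\{\lambda\}$. Let $Q_\theta$, for small $\theta>0$, be quantizers with $n$ codewords $y_i^\theta$, where $y_i^\theta\to y_i$ as $\theta\to0$. Assume that each compact subset of the interior of $P_i$ lies in the cell of $y_i^\theta$ for small $\theta$. If $H(Q_\theta)=R+O(\theta^2)$, then
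$$\liminf_{\theta\to0}\ \theta^{-2}\big(J(Q_\theta)-J(Q)\big)\ge0.$$
\end{lem}

\begin{proof}
By Proposition~\ref{pro:rule} and Lemma~\ref{lem:default}, $\lambda_-=\lambda_+=\lambda>0$. Fix $0<\eta<\lambda$. Take the two sets of Remark~\ref{rem:move} corresponding to $a=\lambda+\eta$ and $a=\lambda-\eta$. We may choose them compact and interior to their cells.

The probabilities of $Q_\theta$ converge to those of $Q$. For small $\theta$, the two sets therefore lie in the corresponding cells of $Q_\theta$, and the strict inequalities on the ratios $\pi_{ij}$ still hold when these are computed for $Q_\theta$.

Let $\e=H(Q_\theta)-R$. Starting from $Q_\theta$, save $\e$ if $\e>0$, and spend $-\e$ if $\e<0$. We obtain a quantizer with entropy at most $R$, whence
$$\Delta(Q)\le\Delta(Q_\theta)+\lambda\e+\eta|\e|.$$
In other words, $J(Q_\theta)-J(Q)\ge-\eta|\e|$. Since $\e=O(\theta^2)$ and $\eta$ is arbitrarily small, the lemma follows.
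\end{proof}

Next, we translate the partition. Let $Y=Q(X)=y_I$, and set
$$\Gamma=\E[YY^{\mathsf T}],\qquad K_i=\operatorname{Cov}(X\mid I=i),\qquad K=\E K_I.$$
By \eqref{eq:centroid}, $K=\Sigma-\Gamma$. The range of $\Gamma$ is the linear span $\mathcal V$ of the codewords.

\begin{lem}\label{lem:shift}
Let $\lambda\in\Lambda$ with $\lambda\ge2\sigma^2$, and let $w\in\R^d$. Define
$$Q_\theta(x)=y_i+\theta(K_i-\Sigma)w\quad\text{if }x+\theta\Sigma w\in P_i.$$
Then $H(Q_\theta)$ is smooth in $\theta$ near $0$, its derivative at $0$ is linear in $w$, and
\begin{equation}\label{eq:shift}
J(Q_\theta)\le J(Q)-\theta^2\|\Gamma w\|^2+O(|\theta|^3).
\end{equation}
If $Q$ is equiprobable, then $H(Q_\theta)=R-\frac12\theta^2\langle w,\Gamma w\rangle+O(|\theta|^3)$.
\end{lem}

\begin{proof}
Shifting $X$ by $\theta\Sigma w$ amounts to weighting its law by
$$W_\theta=\exp\big(\theta\langle w,X\rangle-\tfrac12\theta^2\langle w,\Sigma w\rangle\big).$$
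All expectations below are smooth in $\theta$, by dominated convergence. The probabilities of $Q_\theta$ are
$$p_i^\theta=\E[W_\theta\mathbf 1_{\{I=i\}}]=p_i(1+\theta\langle w,y_i\rangle)+O(\theta^2).$$
Its codewords are distinct for small $\theta$, so that
\begin{equation}\label{eq:Htheta}
H(Q_\theta)=\sum_ip_i^\theta\ell_i-\sum_ip_i^\theta\log\frac{p_i^\theta}{p_i}
=\E[W_\theta\ell_I]-\frac{\theta^2}2\langle w,\Gamma w\rangle+O(|\theta|^3).
\end{equation}
This proves the assertions about the entropy. Moreover, since $\E[X-Y\mid I]=0$ and $\E[(X-Y)X^{\mathsf T}\mid I]=K_I$,
\begin{equation}\label{eq:Dtheta}
\begin{split}
\Delta(Q_\theta)&=\E\big[W_\theta\|X-Y-\theta K_Iw\|^2\big]\\
&=\E\big[W_\theta\|X-Y\|^2\big]-\theta^2\,\E\|K_Iw\|^2+O(|\theta|^3).
\end{split}
\end{equation}

Let $\varphi=\min_i\varphi_i$. This function is locally Lipschitz. By \eqref{eq:rule}, almost surely $\varphi(X)=\|X-Y\|^2+\lambda\ell_I$ and $\nabla\varphi(X)=2(X-Y)$. Gaussian integration by parts gives, for all $w,w'$,
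\begin{align*}
\E[\langle w,X\rangle\varphi(X)]&=2\E\langle\Sigma w,X-Y\rangle=0,\\
\E\big[(\langle w,X\rangle\langle w',X\rangle-\langle w,\Sigma w'\rangle)\varphi(X)\big]
&=2\E[\langle w',X\rangle\langle\Sigma w,X-Y\rangle]=2\langle\Sigma w,Kw'\rangle.
\end{align*}
The left-hand side of the second identity is symmetric in $w$ and $w'$. Hence $\Sigma$ commutes with $K$, and thus with $\Gamma$. In particular,
$$\langle\Gamma w,\Sigma w\rangle\le\sigma^2\langle w,\Gamma w\rangle.$$
The two identities also show that $\E[W_\theta\varphi(X)]=J(Q)+\theta^2\langle\Sigma w,Kw\rangle+O(|\theta|^3)$.

Combine this with \eqref{eq:Htheta}, \eqref{eq:Dtheta} and the inequality $\E\|K_Iw\|^2\ge\|Kw\|^2$. The expansion of $J(Q_\theta)$ has no linear term, and its coefficient of $\theta^2$ is at most
$$\langle\Sigma w-Kw,Kw\rangle-\frac\lambda2\langle w,\Gamma w\rangle
=\langle\Gamma w,\Sigma w\rangle-\|\Gamma w\|^2-\frac\lambda2\langle w,\Gamma w\rangle\le-\|\Gamma w\|^2.$$
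This is \eqref{eq:shift}.
\end{proof}

When the codewords lie on a line, translations provide only one useful direction, and we move the thresholds separately. Let $f$ be the standard normal density. For $-\infty=t_0<t_1<\dots<t_n=\infty$, index the cells from left to right, and set
$$p_i=\int_{t_{i-1}}^{t_i}f(z)\,dz,\qquad q_i=\int_{t_{i-1}}^{t_i}zf(z)\,dz,\qquad m_i=q_i/p_i.$$

\begin{lem}\label{lem:thr}
Let $b\ge2$. At every critical point, the function
$$\Phi(t_1,\dots,t_{n-1})=\sum_{i=1}^n\Big(-\frac{q_i^2}{p_i}+b\,p_i\log\frac1{p_i}\Big)$$
has a negative definite Hessian.
\end{lem}

\begin{proof}
Put $\psi_i(z)=m_i^2-2m_iz+b\log(1/p_i)$ and $f_k=f(t_k)$, with $f_0=f_n=0$. We have
\begin{equation}\label{eq:crit}
\partial\Phi/\partial t_k=f_k\,\big(\psi_k(t_k)-\psi_{k+1}(t_k)\big).
\end{equation}
At a critical point, replace $t_k$ by $t_k+\theta u_k$, and set $u_0=u_n=0$. Dots denote derivatives at $\theta=0$. Since $\sum_i\ddot p_i=0$,
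$$\ddot\Phi=-\sum_i\frac{2(\dot q_i-m_i\dot p_i)^2+b\,\dot p_i^2}{p_i}
+\sum_i\Big[\big(m_i^2+b\log(1/p_i)\big)\ddot p_i-2m_i\ddot q_i\Big].$$
The last sum is the second derivative of $\sum_i\int_{t_{i-1}}^{t_i}\psi_if$ when the $\psi_i$ are held fixed. As \eqref{eq:crit} vanishes, it equals
$$2\sum_{k=1}^{n-1}f_k(m_{k+1}-m_k)u_k^2=2\sum_{i=1}^nm_i\big(f_{i-1}u_{i-1}^2-f_iu_i^2\big).$$
Now $m_i=(f_{i-1}-f_i)/p_i$ and $\dot p_i=f_iu_i-f_{i-1}u_{i-1}$. Expanding the products, we find
$$(f_{i-1}-f_i)\big(f_{i-1}u_{i-1}^2-f_iu_i^2\big)-\dot p_i^2=-f_{i-1}f_i(u_i-u_{i-1})^2.$$
Since $b\ge2$, it follows that
$$\ddot\Phi\le-\sum_{i=1}^n\frac2{p_i}\Big[f_{i-1}f_i(u_i-u_{i-1})^2+(\dot q_i-m_i\dot p_i)^2\Big].$$
If the right-hand side vanishes, then $u_1=\dots=u_{n-1}$, and $\dot q_1-m_1\dot p_1=(t_1-m_1)f_1u_1=0$. As $m_1<t_1$, this forces $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
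Suppose first that $Q$ is equiprobable, so that $2\sigma^2\in\Lambda$. Apply Lemma~\ref{lem:shift} with $\lambda=2\sigma^2$ and $w\in\mathcal V\setminus\{0\}$. The quantity $\e=R-H(Q_\theta)$ is equivalent to $\frac12\theta^2\langle w,\Gamma w\rangle$, and it takes all small positive values. By \eqref{eq:shift}, there is $a\in(0,2\sigma^2)$ such that $\Delta(Q_\theta)\le\Delta(Q)+a\e$ for small $\theta$. So entropy can be saved at a price $a<\tau$, which contradicts Lemma~\ref{lem:create}.

Suppose now that $Q$ is not equiprobable. Then $\Lambda=\{\lambda\}$, and $\lambda\ge\tau=2\sigma^2$ by Theorem~\ref{th:main}. If $\dim\mathcal V\ge2$, we can choose $w\in\mathcal V\setminus\{0\}$ such that the derivative of $H(Q_\theta)$ vanishes at $0$. Inequality \eqref{eq:shift} then contradicts Lemma~\ref{lem:second}.

It remains to consider $\mathcal V=\R v$, with $\|v\|=1$. Let $s^2=\langle v,\Sigma v\rangle\le\sigma^2$, with $s>0$. The cells $P_i$ are slabs, defined by thresholds on the standard normal variable $\langle v,X\rangle/s$. By \eqref{eq:centroid}, the codewords are the points $sm_iv$. For arbitrary thresholds, the quantizer of this form satisfies
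$$J=\E\|X\|^2+s^2\Phi,\qquad\text{with }b=\lambda/s^2\ge2.$$
By \eqref{eq:power} and \eqref{eq:crit}, the thresholds of $Q$ form a critical point of $\Phi$.

If $n\ge3$, there is a nonzero direction $u\in\R^{n-1}$ along which the entropy has derivative $0$. Lemma~\ref{lem:thr} then contradicts Lemma~\ref{lem:second}.

If $n=2$, the function $\Phi$ of one real variable has a strict local maximum at each critical point, so it has at most one critical point. Since $\Phi$ is even, this point is $0$. Then $Q$ is equiprobable, a contradiction.
\end{proof}

\section{Examples with disconnected support}\label{sec:ex}

In both examples, $d=1$, $r=2$, and $\mu$ has a density. They show that, for the constrained problem, the tails alone do not determine whether an optimal quantizer is finite. We write $H(\cdot\mid\cdot)$ for conditional entropy. We will use the following fact: if the most likely value of a discrete variable has probability $1-q$, its entropy is at least $-\log(1-q)\ge q$, and also at least $q\log(1/q)$.

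\subsection{Light tails and infinitely many codewords}

Let $N$ take the value $k\ge1$ with probability $w_k$ proportional to $e^{-k^3}$. Given $N=k$, let $X$ be uniform on $[k-s_k,k+s_k]$, where $s_k=\sqrt{\eta w_k}$ and $0<\eta\le1/32$. For this source, $\tau=0$.

\begin{pro}
If $\eta$ is small enough, every optimal quantizer at rate $R=H(N)$ is infinite.
\end{pro}

\begin{proof}
Let $Q$ be optimal. Comparison with rounding to the nearest integer gives $\Delta(Q)\le\sum_kw_ks_k^2/3$. Conditionally on $N=k$, let $z_k$ be a most likely value of $Q(X)$, let $1-q_k$ be its probability, and let $H_k$ be the entropy of $Q(X)$. Put
$$\mathcal E=\{|Q(X)-N|\ge1/2\},\qquad\alpha=\P(\mathcal E),\qquad g=\sum_k\eta w_k^2q_k\le\eta.$$

On $\mathcal E$, we have $|X-Q(X)|^2\ge1/16\ge1/32+s_N^2$. The contribution of $\{N=k\}$ to the distortion is therefore at least
$$w_ks_k^2(1-q_k)^3/3+\P(\mathcal E\cap\{N=k\})/32.$$
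Indeed, if $|z_k-k|\ge1/2$, the event $\{N=k,\ Q(X)=z_k\}$ lies in $\mathcal E$, and the bound on $\mathcal E$ suffices. Otherwise this event is disjoint from $\mathcal E$, and it contributes the first term, because a set of length $2t$ has second moment at least $2t^3/3$ about any point. Summing over $k$ and using $(1-q)^3\ge1-3q$, we obtain $\alpha\le32g\le1$.

Outside $\mathcal E$, the value of $N$ is determined by $Q(X)$. If $\alpha>0$, the entropy of $N$ conditioned on the event $\mathcal E$ is at most $\E[N\mid\mathcal E]\log2\le\log(\E[2^N]/\alpha)$, by the inequalities of Gibbs and Jensen. Since $H(Q)\le H(N)$, it follows that
$$H(Q(X)\mid N)\le H(N\mid Q(X))\le C\omega(\alpha)\le32C\omega(g),$$
where $C$ does not depend on $\eta$.

On the other hand, $\omega$ is subadditive and submultiplicative, $\omega(w_k^2)\le2w_k$, and $\omega(q_k)\le2H_k$. Hence
$$\omega(g)\le4\omega(\eta)\sum_kw_kH_k=4\omega(\eta)H(Q(X)\mid N)\le128C\,\omega(\eta)\,\omega(g).$$
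For small $\eta$, this forces $g=0$, and so $\alpha=0$. Thus there is a codeword at distance less than $1/2$ from each positive integer.
\end{proof}

\subsection{Heavy tails and two codewords}

Let $X=\xi(5+T)$, where $\xi$ is a uniform random sign and $T$ is an independent standard exponential variable. For this source, $\tau=\infty$. By Theorem~\ref{th:main}, optimal quantizers are infinite whenever $e^R$ is not an integer.

\begin{pro}
Every optimal quantizer at rate $R=\log2$ has exactly two codewords.
\end{pro}

\begin{proof}
Let $Q$ be optimal. Comparison with the output $6\xi$ gives $\Delta(Q)\le1$. Let $\hat\xi=1$ if $Q(X)\ge0$, and $\hat\xi=-1$ otherwise. Put $\mathcal E=\{\hat\xi\ne\xi\}$, $\alpha=\P(\mathcal E)$ and $V=T-1$. Note that $\E V=0$, $\E V^2=1$ and $\E V^4=9$. On $\mathcal E$,
$$|X-Q(X)|^2\ge(5+T)^2\ge24+V^2.$$
In particular, $\alpha\le1/24$.

Since $|\P(\hat\xi=1)-1/2|\le\alpha$, the entropy of $\hat\xi$ is at least $\log2-4\alpha^2$. As $\hat\xi$ is a function of $Q(X)$, we get $H(Q(X)\mid\hat\xi)\le4\alpha^2$. So there are $z_{-1},z_1$ such that $\mathcal F=\{Q(X)\ne z_{\hat\xi}\}$ has probability at most $4\alpha^2$. By the Cauchy--Schwarz inequality, $\E[V^2\mathbf 1_{\mathcal F}]\le6\alpha$.

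For $s=\pm1$, let $\mathcal G_s=\{\xi=s\}\setminus(\mathcal E\cup\mathcal F)$. We have $\P(\mathcal E\cup\mathcal F)\le2\alpha$, so $\P(\mathcal G_s)\ge1/4$. Since $\E[V\mathbf 1_{\{\xi=s\}}]=0$, we also have $(\E[V\mathbf 1_{\mathcal G_s}])^2\le2\alpha$. On $\mathcal G_s$, the quantizer is constant, whence
$$\E\big[|X-Q(X)|^2\mathbf 1_{\mathcal G_s}\big]
\ge\E[V^2\mathbf 1_{\mathcal G_s}]-\frac{(\E[V\mathbf 1_{\mathcal G_s}])^2}{\P(\mathcal G_s)}
\ge\E[V^2\mathbf 1_{\mathcal G_s}]-8\alpha.$$
Adding the contributions of $\mathcal E$, $\mathcal G_1$ and $\mathcal G_{-1}$, we obtain
$$1\ge\Delta(Q)\ge24\alpha+(1-6\alpha)-16\alpha=1+2\alpha.$$
Therefore $\alpha=0$, and $Q(X)=z_\xi$ almost surely.
\end{proof}

\end{document}
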